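\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumerate,tikz,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{Example}[thm]{Example}
\newenvironment{example}{\begin{Example}\rm}{\hfill$\lozenge$\end{Example}}
\newtheorem{Remark}[thm]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\hfill$\lozenge$\end{Remark}}

\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\Rvac}{Rvac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nar}{Nar}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title[Rowvacuation and Panyushev's duality]{A telescoping proof that rowvacuation is Panyushev's duality in the classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}
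\keywords{Root posets, Narayana numbers, rowmotion, rowvacuation}

\begin{document}

\begin{abstract}
Panyushev conjectured that the antichains of a root poset of rank $r$ carry a natural involution exchanging the cardinalities $k$ and $r-k$. Defant and Hopkins, completing work of Panyushev and of Hopkins and Joseph, showed that rowvacuation is such an involution in all classical types. Their argument in Type~D goes through noncrossing partitions and the Armstrong--Stump--Thomas bijection.

We give a short, self-contained proof for all four classical types that never leaves the root poset. It consists of one telescoping sum along a rowmotion orbit, together with a count of the maximal elements of an order ideal against the minimal elements of its complement.
\end{abstract}

\maketitle

\section{Introduction and statements of results}\label{sec:intro}

Let $\Phi$ be a crystallographic root system of rank $r$ with Weyl group $W$, and let $\Phi^+$ be its poset of positive roots. The \dfn{$W$-Narayana number} $\Nar(W,k)$ counts the antichains of $\Phi^+$ with $k$ elements. These numbers satisfy
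\[\Nar(W,k)=\Nar(W,r-k),\]
although nothing in their definition suggests it. Panyushev~\cite[Conjecture~6.1]{Pan} proposed that the symmetry comes from an involution $\mathfrak P$ on antichains with
\[\#A+\#\mathfrak P(A)=r,\]
and he listed further properties that $\mathfrak P$ should have. We recall the full list in Conjecture~\ref{conj:pan}.

Panyushev constructed $\mathfrak P$ in Type~A by a formula, and in Types~B and~C by folding. Hopkins and Joseph~\cite{HJ} recognized his Type~A map as \dfn{rowvacuation}, an operator defined on the antichains of any ranked poset. Defant and Hopkins then settled Type~D and obtained the following theorem.

\begin{thm}[Defant--Hopkins~\cite{DH}]\label{thm:main}
For root systems of Types~A, B, C, and~D, rowvacuation is an involution with all the properties required of $\mathfrak P$ in Conjecture~\ref{conj:pan}.
\end{thm}

The proof in~\cite{DH}, which is the only one we know of, takes Types~A, B, and~C from~\cite{Pan,HJ}. In Type~D it transports rowvacuation to noncrossing partitions along the bijection of Armstrong, Stump, and Thomas~\cite{AST}, identifies the resulting map, and then compares the noncrossing matchings that describe this bijection in Types~A and~D.

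Our purpose is to prove Theorem~\ref{thm:main} directly. We assume only the standard descriptions of the classical root posets; in particular, we also reprove Types~A, B, and~C.

Here is the plan. The rank-$k$ part of $\Rvac(A)$ consists of the elements of rank $k$ that leave the order ideal generated by $A$ at the $k$th step of rowmotion. As a result, the size of $\Rvac(A)$ is a sum of differences, and this sum telescopes as soon as each order ideal in the orbit satisfies one counting identity (Lemma~\ref{lem:telescope}). That identity concerns a single order ideal and involves no dynamics. In Type~A it follows by comparing two adjacent columns of the poset, and folding carries it to Types~B and~C. The root poset of Type~D is a root poset of Type~B with one chain doubled, and we check that the extra chain changes both sides of the identity by the same amount.

\begin{remark}
Several ingredients come from earlier work. Proposition~\ref{prop:formula} is an antichain form of a relation between rowvacuation and the powers of rowmotion found in~\cite[\S2]{HJ}. The other statements about rowvacuation in Section~\ref{sec:posets} appear in~\cite{Hop,HJ,DH}. Folding was used for this problem in~\cite[\S5]{Pan}. Our division of Type~D into cases, and the treatment of the easy cases, follow~\cite[\S6]{DH}; the comparison of Type~D with a folded Type~A poset goes back to~\cite{AST}. Lemma~\ref{lem:column} is close in spirit to the rook identities of~\cite{CHHM,DHPP} and to the rotation of the Stanley--Thomas word~\cite{PR}. What we add is the telescoping sum and the comparison in Lemma~\ref{lem:D}, which together replace \S\S3--5 of~\cite{DH} in the proof of Theorem~\ref{thm:main}.
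\end{remark}

Section~\ref{sec:posets} describes the root posets and proves those parts of Panyushev's conjecture that hold for rowvacuation in every type. Section~\ref{sec:telescope} sets up the telescoping sum. We apply it to Types~A, B, and~C in Section~\ref{sec:ABC}, and to Type~D in Section~\ref{sec:D}.

\section{Posets}\label{sec:posets}

\subsection{Root posets}\label{subsec:roots}

Throughout, $P$ is a finite \dfn{ranked} poset: it has a function $\rk$ that vanishes on minimal elements and increases by $1$ along each cover relation. We write $P_k$, $P_{\geq k}$, and $P_{>k}$ for the sets of elements of rank equal to, at least, and greater than $k$. The order ideal and the order filter generated by $X\subseteq P$ are $X^\downarrow$ and $X^\uparrow$. We let $\chi(E)$ be $1$ if the statement $E$ is true and $0$ otherwise.

In $\Phi^+$, one root covers another exactly when their difference is a simple root, and the rank of a root is its height minus $1$. If $\Phi$ is irreducible with Coxeter number $h$, then $\Phi^+$ has a unique maximal element, of rank $h-2$. We use the coordinates of~\cite{Bou}.

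We identify $\Phi^+(A_N)$ with the set of intervals $[i,j]$, $1\leq i\leq j\leq N$, ordered by containment. Here $[i,j]$ stands for $\alpha_i+\cdots+\alpha_j$ and has rank $j-i$. The \dfn{column} $K_j$ is the chain of intervals with right endpoint $j$. It has one element in each of the ranks $0,\ldots,j-1$. We put $K_j=\varnothing$ for $j>N$.

The posets $\Phi^+(B_m)$ and $\Phi^+(C_m)$ are both isomorphic to the quotient of $\Phi^+(A_{2m-1})$ by the automorphism $\eta([i,j])=[2m-j,2m-i]$. The orbit of an interval $[i,j]$ with $i+j\leq 2m$ corresponds to the following root:
\[
\begin{array}{c|ccc}
 & j<m & j=m & j>m\\ \hline
B_m & e_i-e_{j+1} & e_i & e_i+e_{2m+1-j}\\
C_m & e_i-e_{j+1} & e_i+e_m & e_i+e_{2m-j}
\end{array}
\]
Thus $K_m$ maps bijectively onto the short roots of $\Phi^+(B_m)$. The fixed points of $\eta$ map onto a chain $\mathcal L$. In $\Phi^+(C_m)$ this is the set of long roots, and in $\Phi^+(B_m)$ it is $\{e_1+e_2,\ldots,e_{m-1}+e_m,e_m\}$.

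The poset $\Phi^+(D_n)$, $n\geq4$, consists of the roots $e_i\pm e_j$ with $1\leq i<j\leq n$. We name some of them (see Figure~\ref{fig:D5}):
\[x_t^\pm\coloneqq e_{n-1-t}\pm e_n\quad(0\leq t\leq n-2),\qquad y_t\coloneqq e_{n-1-t}+e_{n-1}\quad(1\leq t\leq n-2).\]
Then $\rk(x_t^\pm)=t$ and $\rk(y_t)=t+1$, and $x_0^-=\alpha_{n-1}$ and $x_0^+=\alpha_n$ are simple. Let $\mathcal S^\pm$ be the chain formed by the $x_t^\pm$. The automorphism $\delta$ given by $e_n\mapsto-e_n$ exchanges $\mathcal S^+$ with $\mathcal S^-$ and fixes all other positive roots. Adding and subtracting simple roots gives the following cover relations.
\begin{enumerate}[(D1)]
\item The root $x_t^\pm$ is covered only by $x_{t+1}^\pm$ (if $t<n-2$) and $y_t$ (if $t\geq1$).
\item For $t\geq1$, the root $x_t^\pm$ covers only $x_{t-1}^\pm$ and $e_{n-1-t}-e_{n-1}$.
\item The root $y_t$ covers only $x_t^+$, $x_t^-$, and $y_{t-1}$ (if $t\geq2$).
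\end{enumerate}
Setting $e_n=0$ identifies the quotient $\Phi^+(D_n)/\delta$ with $\Phi^+(B_{n-1})$, the two-element orbits becoming the short roots. The same map identifies the Hasse diagram of $\Phi^+(D_n)$, after $\mathcal S^-$ is deleted, with that of $\Phi^+(B_{n-1})$. Under this second identification, $\mathcal L$ becomes the chain $\{e_1+e_2,\ldots,e_{n-1}+e_n\}\subseteq\Phi^+(D_n)$, which we again call $\mathcal L$. In each of Types~B, C, and~D, the chain $\mathcal L$ contains exactly one simple root.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=1.15,yscale=0.8,every node/.style={inner sep=1.5pt,font=\small}]
\node (a1) at (2,0) {$\bullet$}; \node (a2) at (4,0) {$\bullet$};
\node (a3) at (3,1) {$\bullet$}; \node (z1) at (6,0) {$\bullet$};
\node (z2) at (5,1) {$\bullet$}; \node (z3) at (4,2) {$\bullet$};
\node[draw] (p0) at (7.7,0) {$x_0^+$}; \node (p1) at (6.7,1) {$x_1^+$};
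\node (p2) at (5.7,2) {$x_2^+$}; \node (p3) at (4.7,3) {$x_3^+$};
\node[red] (m0) at (8.7,0) {$x_0^-$}; \node[red] (m1) at (7.7,1) {$x_1^-$};
\node[red] (m2) at (6.7,2) {$x_2^-$}; \node[red] (m3) at (5.7,3) {$x_3^-$};
\node[draw] (y1) at (8.4,2) {$y_1$}; \node (y2) at (7.4,3) {$y_2$};
\node (y3) at (6.4,4) {$y_3$};
\node[draw] (c1) at (8.4,4) {$\bullet$}; \node (c2) at (7.4,5) {$\bullet$};
\node[draw] (c3) at (8.4,6) {$\bullet$};
\draw (a1)--(a3)--(z3) (a3)--(a2)--(z2) (z1)--(z2)--(z3);
\draw (p0)--(p1)--(p2)--(p3) (y1)--(y2)--(y3)--(c2)--(c3) (y2)--(c1)--(c2);
\draw[red] (m0)--(m1)--(m2)--(m3);
\foreach \t in {1,2,3} {\draw (z\t)--(p\t)--(y\t); \draw[red] (z\t)--(m\t)--(y\t);}
\end{tikzpicture}
\end{center}
\caption{The poset $\Phi^+(D_5)$, with $\mathcal L$ boxed. Erasing the red part leaves $\Phi^+(B_4)$.}\label{fig:D5}
\end{figure}

\subsection{Rowmotion and rowvacuation}

\dfn{Rowmotion} is the bijection on the antichains of $P$ given by $\row(A)\coloneqq\min(P\setminus A^\downarrow)$. Whenever an antichain $A$ has been fixed, we write $I_t\coloneqq(\row^t(A))^\downarrow$ for $t\in\mathbb Z$. Anything strictly below an element of $\min(P\setminus I_{t-1})$ lies in $I_{t-1}$, so
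\begin{equation}\label{eq:orbit}
\row^t(A)=\max(I_t)=\min(P\setminus I_{t-1})=I_t\setminus I_{t-1}.
\end{equation}

The \dfn{toggle} at $p\in P$ (see~\cite{Jos}) removes $p$ from an antichain containing it, inserts $p$ into any other antichain if the result is again an antichain, and otherwise does nothing. Toggles at elements of equal rank commute; let $\boldsymbol\tau_k$ be the product of those of rank $k$. If $R$ is the largest rank in $P$, then \dfn{rowvacuation} is
\[\Rvac\coloneqq d_R\cdots d_1d_0,\qquad\text{where }d_k\coloneqq\boldsymbol\tau_R\cdots\boldsymbol\tau_{k+1}\boldsymbol\tau_k\]
and products act from right to left. It commutes with all automorphisms of $P$.

\begin{prop}\label{prop:formula}
For every antichain $A$ and every $k\geq0$,
\[\Rvac(A)^\uparrow\cap P_k=P_k\setminus I_k\qquad\text{and}\qquad\Rvac(A)\cap P_k=(I_{k-1}\setminus I_k)\cap P_k.\]
\end{prop}

\begin{proof}
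Let $X$ be an antichain and $Y=d_k(X)$. When $d_k$ toggles an element $p\in P_{\geq k}$, the current antichain agrees with $Y$ in the lower ranks, and with $X$ at $p$ and in the higher ranks. So $p\in Y$ if and only if $p\notin X^\downarrow$ and no element of $Y$ is strictly below $p$. It follows that
\begin{equation}\label{eq:dk}
Y^\uparrow\cap P_{\geq k}=P_{\geq k}\setminus X^\downarrow.
\end{equation}
Indeed, the inclusion $\supseteq$ is immediate. If some $p\in X^\downarrow\cap P_{\geq k}$ were weakly above some $q\in Y$, then $q\in X^\downarrow$ would force $\rk(q)<k$. Then $q$ would be an element of $X$ strictly below another element of $X$, which is impossible.

Now put $X_k=d_{k-1}\cdots d_0(A)$. We claim that $X_k$ and $\row^k(A)$ agree on $P_{\geq k}$. This is trivial for $k=0$. If it holds for $k$, then by~\eqref{eq:dk} the filters $X_{k+1}^\uparrow$ and $P\setminus I_k$ agree on $P_{\geq k}$. Their minimal elements therefore agree on $P_{\geq k+1}$, which is the claim for $k+1$. The maps $d_{k+1},d_{k+2},\ldots$ do not alter ranks $0,\ldots,k$, so the agreement of these filters on $P_k$ gives the first formula.

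By the first formula, $p\in P_k$ lies in $\Rvac(A)$ if and only if $p\notin I_k$ and everything covered by $p$ lies in $I_{k-1}$. The last condition says that $p\in I_{k-1}$ or $p\in\min(P\setminus I_{k-1})$. Since $\min(P\setminus I_{k-1})\subseteq I_k$, the second formula follows.
\end{proof}

\begin{cor}\label{cor:involution}
Rowvacuation is an involution.
\end{cor}

\begin{proof}
Let $Y_t=\Rvac(\row^t(A))$ and $J_t=P\setminus Y_t^\uparrow$. By Proposition~\ref{prop:formula}, the order ideal $J_t$ agrees with $I_{t+k}$ on $P_k$. An element of $I_s$ is never maximal in $I_{s+1}$, by~\eqref{eq:orbit}, so it lies in $I_{s+1}$ if and only if it is covered by an element of $I_{s+1}$. Hence
\[\max(J_t)\cap P_k=(I_{t+k}\setminus I_{t+k+1})\cap P_k=Y_{t+1}\cap P_k.\]
Thus $Y_{t+1}^\downarrow=J_t$ and $\row(Y_{t+1})=Y_t$, so $(\row^k(Y_0))^\downarrow=J_{-k-1}$ for all $k$. Applying Proposition~\ref{prop:formula} to $Y_0$ gives
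\[\Rvac(Y_0)\cap P_k=(J_{-k}\setminus J_{-k-1})\cap P_k=(I_0\setminus I_{-1})\cap P_k=A\cap P_k.\qedhere\]
\end{proof}

We will use the two quotients from Section~\ref{subsec:roots} as follows. Taking preimages identifies the order ideals of a quotient with the order ideals fixed by $\eta$ (or by $\delta$). It respects ranks, maximal elements, and minimal elements of complements. So it commutes with rowmotion, and by Proposition~\ref{prop:formula} it commutes with rowvacuation. We call this operation \dfn{unfolding}.

\subsection{Panyushev's conjecture}

For a simple root $\alpha$, let $\Phi_\alpha$ be the parabolic subsystem spanned by the other simple roots, so that $\Phi_\alpha^+=\Phi^+\setminus\{\alpha\}^\uparrow$. We state the conjecture in the form used in~\cite{DH}.

\begin{conj}[{Panyushev~\cite[Conjecture~6.1]{Pan}}]\label{conj:pan}
Each $\Phi$ admits an involution $\mathfrak P_\Phi$ on the antichains of $\Phi^+$, acting separately on the irreducible components, such that the following hold for irreducible $\Phi$, every antichain $A$, and every simple root $\alpha$:
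\begin{enumerate}[(i)]
\item $\#A+\#\mathfrak P_\Phi(A)=r$;
\item counted with multiplicity, $A$ and $\mathfrak P_\Phi(A)$ together contain as many long roots, and as many short roots, as the set of simple roots does;
\item $\mathfrak P_\Phi(\Phi_i^+)=\Phi^+_{h-1-i}$ for $0\leq i\leq h-1$, where $\Phi_i^+$ is the $i$th rank of $\Phi^+$;
\item if $\alpha\in A$, then $\mathfrak P_\Phi(A)=\mathfrak P_{\Phi_\alpha}(A\setminus\{\alpha\})$;
\item if $A\subseteq\Phi_\alpha^+$, then $\mathfrak P_\Phi(A)=\{\alpha\}\cup\mathfrak P_{\Phi_\alpha}(A)$.
\end{enumerate}
\end{conj}

\begin{prop}\label{prop:formal}
In every type, rowvacuation acts separately on the irreducible components and satisfies \textup{(iii)}, \textup{(iv)}, and \textup{(v)}.
\end{prop}

\begin{proof}
Toggles in different components do not interact, which gives the first assertion.

For (iii), note that rowmotion cyclically permutes $\Phi_0^+,\ldots,\Phi_{h-2}^+,\Phi^+_{h-1}=\varnothing$. If $A=\Phi_i^+$ and $0\leq k\leq h-1$, then $I_{k-1}\setminus I_k$ is empty unless $k=h-1-i$, when it is all of $\Phi^+$. Now use Proposition~\ref{prop:formula}.

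For (v), the initial $\boldsymbol\tau_0$ inserts $\alpha$, which is never toggled again. So nothing above $\alpha$ is ever inserted, while the toggles in $\Phi_\alpha^+$ are unaffected by $\alpha$.

For (iv), apply (v) to the antichain $\Rvac_{\Phi_\alpha}(A\setminus\{\alpha\})$ and use Corollary~\ref{cor:involution}.
\end{proof}

It remains to prove (i) and (ii) in the classical types. In Types~A and~D all roots have the same length, so (ii) follows from (i). Some restriction on the type is necessary, since rowvacuation violates (i) in Types $E_6$, $E_7$, $E_8$, and $F_4$~\cite[\S2.3]{DH}.

\section{A telescoping sum}\label{sec:telescope}

A \dfn{weight} is a function $w\colon P\to\mathbb Z$, extended to subsets by $w(X)=\sum_{p\in X}w(p)$. For an order ideal $I$ and $k\geq0$, define
\begin{align*}
u_k^w(I)&\coloneqq w(I\cap P_k)-w\bigl(\max(I)\cap P_{\geq k}\bigr),\\
v_k^w(I)&\coloneqq w(I\cap P_k)-w\bigl(\min(P\setminus I)\cap P_{>k}\bigr).
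\end{align*}

\begin{lemma}\label{lem:telescope}
Let $A$ be an antichain, and let $w_0,w_1,\ldots$ be weights such that
\[u_k^{w_k}(I_k)=v_{k+1}^{w_{k+1}}(I_k)\qquad\text{for all }k\geq0.\]
Then
\[w_0(A)+\sum_{k\geq0}w_k(\Rvac(A)\cap P_k)=w_0(P_0).\]
\end{lemma}

\begin{proof}
For any weight $w$, equation~\eqref{eq:orbit} and Proposition~\ref{prop:formula} give
\begin{align*}
v_k^w(I_{k-1})-u_k^w(I_k)&=w(I_{k-1}\cap P_k)-w(I_k\cap P_k)+w\bigl((I_k\setminus I_{k-1})\cap P_k\bigr)\\
&=w\bigl((I_{k-1}\setminus I_k)\cap P_k\bigr)\\
&=w(\Rvac(A)\cap P_k).
\end{align*}
Take $w=w_k$ and sum over $k\geq0$. All terms vanish for large $k$, so by hypothesis the left side telescopes to $v_0^{w_0}(I_{-1})$. Since $A=\min(P\setminus I_{-1})$, we have $I_{-1}\cap P_0=P_0\setminus A$, and therefore $v_0^{w_0}(I_{-1})=w_0(P_0)-w_0(A)$.
\end{proof}

In Types~B, C, and~D, let $\omega$ be the weight equal to $1$ on $\mathcal L$ and to $2$ elsewhere.

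\begin{cor}\label{cor:parity}
Let $\Phi$ have Type~B, C, or~D and rank $r$, and let $A$ be an antichain with $u_k^\omega(I_k)=v_{k+1}^\omega(I_k)$ for all $k\geq0$. Then $\#A+\#\Rvac(A)=r$, and exactly one of $A$ and $\Rvac(A)$ meets $\mathcal L$.
\end{cor}

\begin{proof}
Let $\ell=\#(A\cap\mathcal L)+\#(\Rvac(A)\cap\mathcal L)$. Taking every $w_k$ equal to $\omega$ in Lemma~\ref{lem:telescope} gives
\[2\bigl(\#A+\#\Rvac(A)\bigr)-\ell=2r-1.\]
So $\ell$ is odd. As $\mathcal L$ is a chain, $\ell\leq2$. Hence $\ell=1$.
\end{proof}

\section{Proof of Panyushev's conjecture in Types A, B, and C}\label{sec:ABC}

We use the same symbol for a column of $\Phi^+(A_N)$ and for its indicator function.

\begin{lemma}\label{lem:column}
For every order ideal $I$ of $P=\Phi^+(A_N)$ and all $j\geq1$ and $k\geq0$,
\[u_k^{K_j}(I)=v_{k+1}^{K_{j+1}}(I).\]
\end{lemma}

\begin{proof}
Let $a=\#(I\cap K_j)$ and $b=\#(I\cap K_{j+1})$. For $t\geq1$, the element of rank $t$ in $K_{j+1}$ covers the elements of rank $t-1$ in $K_j$ and $K_{j+1}$, and nothing else. In particular, $b\leq a+1$.

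If $a\geq1$, the top element of $I\cap K_j$ has rank $a-1$, and it is maximal in $I$ exactly when $b\leq a$. If $b\geq1$, then $K_{j+1}$ contains an element of $\min(P\setminus I)$ exactly when $b\leq a$, and that element has rank $b$. Therefore
\[u_k^{K_j}(I)=\chi(a>k)\,\chi(b=a+1)=\chi(b>k+1)\,\chi(b=a+1)=v_{k+1}^{K_{j+1}}(I).\qedhere\]
\end{proof}

The next statement is one half of the formula for Type~A rowvacuation in~\cite[Theorem~3.5]{HJ}; the other half is its mirror image.

\begin{prop}\label{prop:A}
For every antichain $A$ of $\Phi^+(A_N)$ and every $1\leq i\leq N$,
\[\#(A\cap K_i)+\#\{j:[i,j]\in\Rvac(A)\}=1.\]
Consequently, $\#A+\#\Rvac(A)=N$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:column}, we may apply Lemma~\ref{lem:telescope} with $w_k=K_{i+k}$. The element of rank $k$ in $K_{i+k}$ is $[i,i+k]$, so this is the first assertion. Summing over $i$ gives the second.
\end{proof}

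\begin{lemma}\label{lem:B}
For every order ideal $J$ of $\Phi^+(B_m)\cong\Phi^+(C_m)$ and all $k\geq0$, we have $u_k^\omega(J)=v_{k+1}^\omega(J)$.
\end{lemma}

\begin{proof}
Let $I$ be the unfolding of $J$ to $\Phi^+(A_{2m-1})$. The weight $\omega$ records the sizes of the $\eta$-orbits, so the assertion is that $u_k^1(I)=v_{k+1}^1(I)$ for the constant weight $1$. This is the sum of Lemma~\ref{lem:column} over all $j\geq1$, because $K_1$ lies in rank $0$ and so contributes nothing to $v_{k+1}^1$.
\end{proof}

\begin{prop}\label{prop:BC}
Rowvacuation satisfies \textup{(i)} and \textup{(ii)} in Types~$B_m$ and~$C_m$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:B} and Corollary~\ref{cor:parity} give (i). They also give (ii) in Type~C, where $\mathcal L$ is the set of long roots and exactly one simple root is long.

In Type~B exactly one simple root is short. Let $X$ and $Y=\Rvac(X)$ be the unfoldings of $A$ and $\Rvac(A)$. Since $\eta(Y)=Y$, the antichain $Y$ has as many intervals with left endpoint $m$ as with right endpoint $m$. Proposition~\ref{prop:A} with $i=m$ thus reads $\#(X\cap K_m)+\#(Y\cap K_m)=1$. In other words, $A$ and $\Rvac(A)$ together contain exactly one short root.
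\end{proof}

\section{Proof of Panyushev's conjecture in Type D}\label{sec:D}

In this section $P=\Phi^+(D_n)$. The weight is always $\omega$, and we omit it from the notation. Our goal is the following.

\begin{thm}\label{thm:D}
Every antichain $A$ of $\Phi^+(D_n)$ satisfies $\#A+\#\Rvac(A)=n$.
\end{thm}

The main step extends Lemma~\ref{lem:B} to order ideals that are not fixed by $\delta$.

\begin{lemma}\label{lem:D}
Let $I$ be an order ideal of $P$ with $\#(I\cap\mathcal S^+)>b$, where $b\coloneqq\#(I\cap\mathcal S^-)$. If $k\geq1$ or $b\geq2$, then $u_k(I)=v_{k+1}(I)$.
\end{lemma}

\begin{proof}
Let $Q=P\setminus\mathcal S^-$ and $J=I\setminus\mathcal S^-$. Then $J$ is an order ideal of $Q\cong\Phi^+(B_{n-1})$, and this identification preserves ranks and weights. By Lemma~\ref{lem:B}, we have $u_k(J)=v_{k+1}(J)$, where the statistics of $J$ are computed in $Q$. So it suffices to prove
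\begin{equation}\label{eq:diff}
u_k(I)-u_k(J)=v_{k+1}(I)-v_{k+1}(J).
\end{equation}

We first ask which $p\in Q$ are counted differently for $I$ and $J$. If $p$ is covered by some $x_t^-\in I$, then by (D2) it is also covered by $x_t^+$, which lies in $J$. Hence $p\in\max(I)$ if and only if $p\in\max(J)$. Next, $p\in\min(P\setminus I)$ implies $p\in\min(Q\setminus J)$, and the converse can fail only if $p$ covers some $x_t^-\notin I$. In that case $p=y_t$ and $t\geq b$, by (D1). If moreover $t\geq2$, then $y_{t-1}\in J$ by (D3), so $x_{t-1}^-\in I$ and $t=b$. Thus only the chain $\mathcal S^-$ and the single root $y_{\max(b,1)}$ can contribute to~\eqref{eq:diff}.

Suppose $b\leq1$, so that $k\geq1$. Then $I\cap\mathcal S^-$ lies in rank $0<k$, while $x_b^-$ and $y_1$ have rank at most $2\leq k+1$. None of these roots is counted, and both sides of~\eqref{eq:diff} vanish.

Suppose $b\geq2$. We show that both sides of~\eqref{eq:diff} equal
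\[2\,\chi(b>k)\,\chi(y_{b-1}\in I).\]
On the left, $I\cap\mathcal S^-$ contributes $2\chi(b>k)$ in rank $k$. The same amount is subtracted if its top element $x_{b-1}^-$ is maximal in $I$, and by (D1) this happens exactly when $y_{b-1}\notin I$.

On the right, $I\cap\mathcal S^-$ contributes $2\chi(b>k+1)$ in rank $k+1$. Since $x_b^+\in I$, (D2) shows that $x_b^-$ is minimal in $P\setminus I$; it has rank $b$, so it cancels this contribution. There remains $y_b$, which has rank $b+1$ and weight $2$. It is not minimal in $P\setminus I$, since it covers $x_b^-$. By (D3), it is minimal in $Q\setminus J$ exactly when $y_{b-1}\in I$, and then it lowers $v_{k+1}(J)$ by $2\chi(b>k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose first that $\delta(A)=A$. Then $A$ and $\Rvac(A)$ are the unfoldings of an antichain of $\Phi^+(B_{n-1})$ and of its rowvacuation. By Proposition~\ref{prop:BC}, these have $n-1$ elements in total, exactly one of which is short. Unfolding doubles precisely the short roots, so $\#A+\#\Rvac(A)=n$.

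Now suppose $\delta(A)\neq A$. Rowmotion is a bijection commuting with $\delta$, so no $I_k$ is fixed by $\delta$. That is, every $I_k$ meets $\mathcal S^+$ and $\mathcal S^-$ in sets of different sizes. Replacing $A$ by $\delta(A)$ if necessary, we may assume that $\#(I_0\cap\mathcal S^+)>b\coloneqq\#(I_0\cap\mathcal S^-)$.

Let $\alpha=x_0^-$, and note that $\Phi_\alpha$ has Type~$A_{n-1}$. If $b=0$, then $A\subseteq\Phi_\alpha^+$. If $b=1$, then $\alpha\in A$ by (D1). In these cases property (v) or (iv), together with Proposition~\ref{prop:A}, gives $\#A+\#\Rvac(A)=1+(n-1)$.

If $b\geq2$, then $u_0(I_0)=v_1(I_0)$ by Lemma~\ref{lem:D}. For $k\geq1$, the lemma applies to one of $I_k$ and $\delta(I_k)$. These two order ideals have the same values of $u_k$ and $v_{k+1}$, because $\omega$ is $\delta$-invariant on $P_{\geq1}$. So $u_k(I_k)=v_{k+1}(I_k)$ for all $k\geq0$, and Corollary~\ref{cor:parity} finishes the proof.
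\end{proof}

\begin{example}
In $\Phi^+(D_4)$, let $A=\{x_2^+,x_1^-\}$. Its next three images under rowmotion are $\{x_2^-,y_1\}$, $\{x_2^+\}$, and $\{x_0^-\}$. The telescoping sum starts at $v_0(I_{-1})=7-\omega(A)=3$ and continues with
\[u_0(I_0)=v_1(I_0)=3,\qquad u_1(I_1)=v_2(I_1)=3,\qquad u_2(I_2)=v_3(I_2)=0.\]
Its only drop is in rank $2$, where $(I_1\setminus I_2)\cap P_2=\{x_2^-,y_1\}$ has weight $3$. This set is $\Rvac(A)$, and $\#A+\#\Rvac(A)=4$.
\end{example}

Theorem~\ref{thm:main} now follows from Corollary~\ref{cor:involution}, Propositions~\ref{prop:formal}, \ref{prop:A}, and~\ref{prop:BC}, and Theorem~\ref{thm:D}.

\end{document}
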